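# Twisted modules and fusion for half-lattice vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman, Dong and Tan constructed modules for the half-lattice vertex algebra Π from D-modules on a torus. We extend their correspondence to all twisted modules, for every automorphism of finite order, and to all logarithmic intertwining operators among untwisted modules. No grading, weight or vacuum condition is imposed. Our principal result is that the fusion product of two holonomic modules exists in the category of all weak modules, is holonomic, and is given by nearby cycles on a jet space. The same holds for βγ systems. It follows that the Berman–Dong–Tan modules are not closed under fusion, and that fusion of irreducible Π-modules is not associative.

## 1. Introduction

All vertex algebra modules are weak modules over ℂ. For a smooth affine variety $X$, we write $D(X)$ for its ring of differential operators.

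Let $\mathfrak h$ be a finite-dimensional space with a nondegenerate symmetric form. Let $L\subset\mathfrak h$ be a possibly degenerate even lattice, spanned by linearly independent vectors, and put $\mathfrak c=\mathbb CL$. Let $V_{\mathfrak h,L}=M(1)\otimes\mathbb C[L]$ be the associated vertex algebra [LW], with its usual cocycle $\varepsilon$.

The *half-lattice algebra* Π is the case
$$L=\bigoplus_{i=1}^\nu\mathbb Zc_i,\qquad \mathfrak h=\mathfrak c\oplus\mathfrak d,\qquad \mathfrak d=\bigoplus_{i=1}^\nu\mathbb Cd_i,$$
with $\mathfrak c,\mathfrak d$ isotropic, $(c_i,d_j)=\delta_{ij}$ and $\varepsilon=1$. The parameter $k$ of [BDT] is removed by rescaling the $d_i$. Put $T=\operatorname{Spec}\mathbb C[L]$.

### 1.1. Previous results

The main theorem of [BDT] attaches a Π-module $V_{\lambda,W}=M(1)\otimes W$ to each $\lambda\in\mathbb Z^\nu$ and each module $W$ over $A=D(T)$. It is irreducible exactly when $W$ is simple, and every irreducible module with nonzero vacuum space arises in this way. The strongest related results known to me are the following.

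* **Untwisted modules.** Li and Wang [LW] classified irreducible $V_{\mathfrak h,L}$-modules in terms of restricted Heisenberg modules, and found Π-modules outside the list of [BDT]. Arkhipov and Gaitsgory [AG] related modules over chiral differential operators on a group, of which Π is an example, to D-modules on the loop group.
* **Twisted modules.** Bakalov and Kac [BK] treated nondegenerate lattices. Li and Yamskulna [LY] treated graded simple twisted modules and graded automorphisms of the vertex algebras attached to vertex algebroids.
* **Fusion.** Fusion of weight modules for the βγ system is known through Ridout–Wood [RW], Adamović–Pedić [AP], who use intertwining operators among weight Π-modules, and Allen–Wood [AW]. For weak modules over a vertex operator algebra $V$, Gao and Yang [GY] represent the intertwining operators with a fixed *target* by a $V\otimes V$-module, defined as the span of their values.

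### 1.2. Twisted modules

Call an automorphism $g$ of $V_{\mathfrak h,L}$ *standard* if it acts on $\mathfrak h$ by an isometry $\sigma$ preserving $L$, and $ge^\alpha=\eta(\alpha)e^{\sigma\alpha}$ for scalars $\eta(\alpha)$. Suppose $g^m=1$ and put $\zeta=e^{2\pi i/m}$. Our convention for twisted modules is $Y(gv,z)=Y(v,e^{2\pi i}z)$.

For $r\in\frac1m\mathbb Z$, let $\pi_r$ be the projection onto the eigenspace $\mathfrak h_r=\ker(\sigma-e^{-2\pi ir})$. For $\alpha,\mu\in L$, put
$$b_\alpha=\tfrac12\big((\pi_0\alpha,\alpha)-(\alpha,\alpha)\big),\qquad B(\alpha,\mu)=m^{-(\alpha,\mu)}\prod_{j=1}^{m-1}(1-\zeta^j)^{(\sigma^j\alpha,\mu)}.$$
Let $A_g$ be generated by commuting elements $h(0)=(\pi_0h)(0)$, linear in $h$, and elements $U_\alpha$, subject to
$$U_0=1,\qquad B(\alpha,\mu)U_\alpha U_\mu=\varepsilon(\alpha,\mu)U_{\alpha+\mu},\qquad [h(0),U_\alpha]=(\pi_0h,\alpha)U_\alpha. \tag{1}$$
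An $A_g$-module is *admissible* if each $\alpha(0)+b_\alpha$ is diagonalizable with eigenvalues in $\frac1m\mathbb Z$, and
$$\eta(\alpha)U_{\sigma\alpha}=U_\alpha e^{2\pi i(\alpha(0)+b_\alpha)}. \tag{2}$$

For $r>0$, choose a basis of the Heisenberg modes $\mathfrak h_r(r)$ extending a basis of $(\mathfrak c\cap\mathfrak h_r)(r)$, and take the dual basis of $\mathfrak h_{-r}(-r)$. This gives mutually commuting Weyl pairs $(P,Q)$, with $[P,Q]=1$, said to be *of degree $r$*. Let $\mathcal W$ be generated by the pairs with $P\notin\mathfrak c(r)$. Let $\mathcal W_N$ be the finite-rank Weyl algebra generated by those of degree at most $N$. A $\mathcal W$-module is *smooth* if each vector is killed by almost all $P$.

**Theorem A.** *Let $g$ be a standard automorphism of $V_{\mathfrak h,L}$ with $g^m=1$.*

1. *The category of all $g$-twisted modules is equivalent to the category of smooth admissible $A_g\otimes\mathcal W$-modules.*
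2. *Irreducible $g$-twisted modules correspond bijectively, up to isomorphism, to pairs $(N,S)$. Here $N\in\frac1m\mathbb Z_{\ge0}$, $S$ is a simple admissible $A_g\otimes\mathcal W_N$-module, and either $N=0$ or the $P$ of degree $N$ have zero common kernel on $S$. The vacuum space is nonzero exactly when $N=0$.*

**Theorem B.**

1. *The group of all vertex algebra automorphisms of Π is $\mathcal N\rtimes(T\rtimes GL(L))$, where $\mathcal N$ is the additive group of the vector space (10) below. Every finite subgroup is conjugate into $T\rtimes GL(L)$. Hence Theorem A covers every automorphism of Π of finite order.*
2. *For $g\in T\rtimes GL(L)$ of finite order, admissible $A_g$-modules are the direct sums, over $\lambda\in\mathfrak d^\sigma$, of modules over $D(F_\lambda)$, where*
$$F_\lambda=\{t\in T:\ \eta(\alpha)t^{\sigma\alpha}=e^{2\pi i(\lambda,\alpha)}t^\alpha\text{ for all }\alpha\in L\}.$$

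The theorem of [BDT] is the case of Π with $g=1$ and $N=0$.

### 1.3. Intertwining operators and fusion

Let $\mathcal B$ be the βγ system of rank ν:
$$\gamma_i(x)=\sum_k\gamma_{i,k}x^k,\qquad \beta_i(x)=\sum_k\beta_{i,k}x^{-k-1},\qquad [\beta_{i,k},\gamma_{j,l}]=\delta_{ij}\delta_{kl}.$$
For $n\ge1$, let $X_n$ be the affine space of ν-tuples of polynomials $a_i(x)=\sum_{0\le k<n}a_{i,k}x^k$. Let $X_n^\circ$ be the open set where all $a_{i,0}\neq0$. It is the space of $(n-1)$-jets in $T$.

For a $\mathcal B$-module $M$ and $\lambda\in\mathbb Z^\nu$, put
$$\Omega_{\lambda,n}(M)=\{w:\ \gamma_{i,k}w=0\ (k<\lambda_i),\quad \beta_{i,k}w=0\ (k\ge\lambda_i+n)\}.$$
This is a $D(X_n)$-module, with $a_{i,k}=\gamma_{i,\lambda_i+k}$ and $\partial/\partial a_{i,k}=\beta_{i,\lambda_i+k}$. The functor $\Omega_{\lambda,n}$ has the left adjoint
$$I_{\lambda,n}(S)=\mathbb C[\beta_{i,k}\ (k<\lambda_i),\ \gamma_{i,k}\ (k\ge\lambda_i+n)]\otimes S.$$
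Every finitely generated $\mathcal B$-module has this form, by Lemma 1 below.

By Theorem A, a Π-module $M$ is the direct sum of its submodules $M^\lambda$ of *charge* $\lambda\in\mathbb Z^\nu$, on which $c_i(0)=\lambda_i$. We show in §5 that $I_{\lambda,n}(S)$ is a Π-module of charge λ whenever $S$ is a $D(X_n^\circ)$-module. Every finitely generated Π-module of charge λ has this form, and the modules of [BDT] are those with $n=1$. We call $I_{\lambda,n}(S)$ *holonomic* if $S$ is holonomic.

Put $\Sigma=\{s\in\mathbb C:0\le\operatorname{Re}s<1\}$, and for a vector space $M$ put
$$M\langle z\rangle=\prod_{s\in\Sigma}z^s\,(M[\log z])((z)).$$
As in [HLZ], an *intertwining operator* is a linear map $\mathcal Y:M'\otimes M''\to M\langle z\rangle$ satisfying the Jacobi identity and the $L(-1)$-derivative property. These form a space $\mathcal I\binom{M}{M'\,M''}$. A *fusion product* $M'\boxtimes M''$ is a module representing this functor of $M$ on the category of all modules.

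Let $M'=I_{\lambda',n'}(S')$ and $M''=I_{\lambda'',n''}(S'')$. Put $\lambda=\lambda'+\lambda''$ and $n=n'+n''$. Define $\rho:X_n\times\mathbb G_m\to X_{n'}\times X_{n''}$ by $\rho(a,z)=(a',a'')$, where
$$a_i'(y)=(z+y)^{\lambda_i''}a_i(z+y)\bmod y^{n'},\qquad a_i''(x)=(x-z)^{\lambda_i'}a_i(x)\bmod x^{n''}. \tag{3}$$
Let $\mathcal E=\rho^*(S'\otimes S'')$ be the D-module pullback of the external product.

**Theorem C.**

1. *For arbitrary $S',S''$ and every $\mathcal B$-module $M$, there is a natural isomorphism*
$$\mathcal I_{\mathcal B}\binom{M}{M'\,M''}\cong\operatorname{Hom}_{D(X_n\times\mathbb G_m)}\big(\mathcal E,\ \Omega_{\lambda,n}(M)\langle z\rangle\big).$$
2. *Suppose $S',S''$ are modules over $D(X_{n'}^\circ),D(X_{n''}^\circ)$, and $M$ is any Π-module. Then the same formula computes $\mathcal I_\Pi$, with $M^\lambda$ in place of $M$ on the right.*
3. *If $S',S''$ are holonomic, the fusion products in these two situations exist and are holonomic. With Ψ denoting nearby cycles at $z=0$, they are*
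$$M'\boxtimes_{\mathcal B}M''=I_{\lambda,n}(\Psi\mathcal E),\qquad M'\boxtimes_\Pi M''=I_{\lambda,n}\big((\Psi\mathcal E)|_{X_n^\circ}\big).$$

Every module is the directed union of its finitely generated submodules. Thus parts 1 and 2 determine all intertwining operators, by passage to the inverse limit. Irregular singularities are allowed in part 3.

For examples, let $\delta_n$ be the delta module at the point $a_i(x)=1$ of $X_n^\circ$. Put $\Delta_n=I_{0,n}(\delta_n)$ and $\Pi_\lambda=I_{\lambda,1}(\mathcal O(T))$. These Π-modules are irreducible, and $\Delta_1$ and $\Pi_\lambda$ occur in [BDT].

**Corollary D.**

1. *For all $A$-modules $W,W',W''$,*
$$\mathcal I_\Pi\binom{V_{0,W}}{V_{0,W'}\ V_{0,W''}}\cong\operatorname{Hom}_A(W'\otimes_{\mathcal O(T)}W'',W).$$
2. *We have $\Delta_{n'}\boxtimes\Delta_{n''}=\Delta_{n'+n''}$, and $\Delta_n$ has zero vacuum space for $n\ge2$.*
3. *For $\lambda\ne0$, we have $(\Pi_{-\lambda}\boxtimes\Pi_\lambda)\boxtimes\Delta_1\neq0$ but $\Pi_{-\lambda}\boxtimes(\Pi_\lambda\boxtimes\Delta_1)=0$.*

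**What is new.** To my knowledge, Theorem C and Corollary D are new beyond weight modules. So are Theorem A for degenerate lattices with $g\ne1$, and Theorem B, without grading assumptions. I claim no novelty for the cases $g=1$ or $\mathfrak c=\mathfrak h$ of Theorem A. As in [BDT], the classification is in terms of simple modules over explicit rings; those simple modules are not themselves listed.

## 2. Preliminaries

We use the following form of the Stone–von Neumann theorem ([FLM, Theorem 1.7.3], [LW, §2]).

**Lemma 1.** *Let commuting Weyl pairs $(P_j,Q_j)$ act on $M$. Suppose each $P_j$ is locally nilpotent and each vector is killed by almost all $P_j$. Then multiplication $\mathbb C[Q_j]\otimes\bigcap_j\ker P_j\to M$ is bijective.*

The hypotheses hold whenever the common kernel generates $M$ under the Weyl pairs.

If twisted or untwisted fields $u(z),v(z)$ are local of order $\ell$, their products are
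$$u_{(\ell-1-j)}v=\frac1{j!}\,\partial_{z_1}^j\big((z_1-z)^\ell u(z_1)v(z)\big)\Big|_{z_1=z}\qquad(j\ge0), \tag{4}$$
and higher products vanish. Module vertex operators respect these products. Conversely, a monodromy-stable space of mutually local fields on $M$ generates a vertex algebra, and $M$ is a module for it twisted by monodromy [Li1, Ba].

The next presentation is standard; compare [LW, §4].

**Lemma 2.** *Suppose a vertex algebra $U$ has elements $h$, depending linearly on $h\in\mathfrak h$, and elements $E_\alpha$ for $\alpha\in L$, such that*

* *(R1) $h_{(j)}h'=\delta_{j1}(h,h')\mathbf 1$ and $h_{(j)}E_\alpha=\delta_{j0}(h,\alpha)E_\alpha$ for $j\ge0$;*
* *(R2) $E_0=\mathbf 1$ and $\partial E_\alpha=\alpha_{(-1)}E_\alpha$;*
* *(R3) $(E_\alpha)_{(-(\alpha,\mu)-1)}E_\mu=\varepsilon(\alpha,\mu)E_{\alpha+\mu}$.*

*Then $h\mapsto h$, $e^\alpha\mapsto E_\alpha$ defines a homomorphism $V_{\mathfrak h,L}\to U$.*

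*Proof.* By (R1), there is a Heisenberg module map $\phi$ with $\phi(e^\alpha)=E_\alpha$. By (R1) and (R2), the series $F=Y(E_\alpha,z)E_\mu$ satisfies
$$F'=\Big((\alpha,\mu)z^{-1}+\sum_{r>0}\alpha(-r)z^{r-1}\Big)F.$$
A Laurent series solution is determined by its coefficient of $z^{(\alpha,\mu)}$, which (R3) prescribes. Hence $\phi\, Y(e^\alpha,z)e^\mu=Y(E_\alpha,z)E_\mu$. Commuting with the $h(-r)$ extends this identity from $e^\mu$ to every vector. So $\phi$ intertwines the generating fields. ∎

## 3. Proof of Theorem A

Let $M$ be a $g$-twisted module and put $Y_\alpha(z)=Y(e^\alpha,z)$. By the twisted commutator formula, (R1) and the corresponding locality relations amount to
$$[h(r),h'(s)]=r\delta_{r+s,0}(\pi_rh,h'),\qquad [h(r),Y_\alpha(z)]=(\pi_rh,\alpha)z^rY_\alpha(z). \tag{5}$$
Write $\alpha(z)=\alpha_-(z)+\alpha_+(z)$, where $\alpha_+$ contains the modes with $r\geq0$. Then
$$[\alpha_+(z_1),Y_\alpha(z)]=\sum_{0\le r<1}(\pi_r\alpha,\alpha)\frac{(z/z_1)^r}{z_1-z}\,Y_\alpha(z).$$
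Since $(\pi_r\alpha,\alpha)=(\pi_{1-r}\alpha,\alpha)$, we have $\sum_{0\le r<1}r(\pi_r\alpha,\alpha)=-b_\alpha$. By (4), the derivative relation in (R2) becomes
$$\partial_zY_\alpha(z)=\alpha_-(z)Y_\alpha(z)+Y_\alpha(z)\big(\alpha_+(z)+b_\alpha z^{-1}\big). \tag{6}$$

The next lemma follows the Z-operator strategy of [D, DLM]. Its proof does not require a vacuum vector or the condition $(\alpha,\alpha)\ne0$.

**Lemma 3.** *For $\alpha\in L$, the operators $\alpha(r)$ with $r>0$ are locally nilpotent on $M$, and $\alpha(0)+b_\alpha$ is diagonalizable with eigenvalues in $\frac1m\mathbb Z$. Moreover,*
$$Y_\alpha(z)=E^-_\alpha(z)E^+_\alpha(z)\,U_\alpha z^{\alpha(0)+b_\alpha},\qquad E_\alpha^\pm(z)=\exp\Big(-\sum_{\pm r>0}\frac{\alpha(r)}rz^{-r}\Big), \tag{7}$$
*where $U_\alpha$ commutes with all nonzero Heisenberg modes and $[h(0),U_\alpha]=(\pi_0h,\alpha)U_\alpha$.*

*Proof.* Fix $w\in M$. Put $C=\mathbb C[\alpha(r):r\ge0]\,w$, and for $k\in\frac1m\mathbb Z$ put
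$$C^k=\{u\in C:\ Y_\alpha(z)u\in z^kM[[z^{1/m}]]\}.$$
By (5), each $C^k$ is stable under the $\alpha(r)$ with $r\ge0$. Also by (5), there is a single $k_0$ with $Y_{\pm\alpha}(z)C\subset z^{k_0}M[[z^{1/m}]]$.

Fix a locality order $\ell\ge(\alpha,\alpha)$ for $Y_\alpha$ and $Y_{-\alpha}$. For $u\in C^k$, locality gives
$$(z_1-z)^\ell Y_{-\alpha}(z_1)Y_\alpha(z)u\in z_1^{k_0}z^kM[[z_1^{1/m},z^{1/m}]].$$
Apply $\partial_{z_1}^j$ with $j=\ell-(\alpha,\alpha)$, and set $z_1=z$. By (R3), the result is a nonzero constant multiple of $u$. Thus $C^k=0$ when $k+k_0>j$. So the filtration is finite, and in particular $Y_\alpha(z)$ is injective.

Let $r\geq 0$, and suppose that the ideal $\mathfrak a$ generated by the $\alpha(s)$ with $s>r$ acts nilpotently on $C$. This holds for large $r$. If $u\in C^k$ and $\mathfrak au=0$, the coefficient of $z^{k-r-1}$ in (6) gives
$$\alpha(r)u\in C^{k+1}\quad(r>0),\qquad (\alpha(0)+b_\alpha-k)u\in C^{k+1}\quad(r=0).$$
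Hence there is a nonzero polynomial $\chi$, a monomial if $r>0$, such that $\chi(\alpha(r))$ kills every $u\in C$ with $\mathfrak au=0$. If $\mathfrak a^{l+1}u=0$, it follows that $\mathfrak a^l\chi(\alpha(r))u=0$. So a power of $\chi(\alpha(r))$ kills $C$. Descending induction on $r$ shows that the positive modes of α are locally nilpotent and that $\alpha(0)$ is locally finite.

We may now define
$$Z(z)=E^-_\alpha(z)^{-1}Y_\alpha(z)E^+_\alpha(z)^{-1}:M\to M((z^{1/m})).$$
By (5), it commutes with all nonzero modes. If its kernel were nonzero, that kernel would contain a nonzero vector killed by all $\alpha(r)$ with $r>0$. This vector would be killed by $Y_\alpha(z)$, which is impossible. So $Z$ is injective.

By (6), $z\partial_zZ=Z\,(\alpha(0)+b_\alpha)$. The locally finite vectors for $z\partial_z$ in $M((z^{1/m}))$ are the finite sums of monomials. Thus $\alpha(0)+b_\alpha$ is diagonalizable as claimed, and $U_\alpha=Z(z)z^{-\alpha(0)-b_\alpha}$ is independent of $z$. Its commutators follow from (5). ∎

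Now consider any restricted twisted Heisenberg module with operators $U_\alpha$ having the properties in Lemma 3. Define $Y_\alpha$ by (7). Then (5) and (6) hold. We determine when these fields define a twisted module; the computation is the one used for nondegenerate lattices in [BK].

Put $x_j=z_j^{1/m}$. Using $\pi_r=\frac1m\sum_je^{2\pi irj}\sigma^j$ to commute the exponentials, we get
$$Y_\alpha(z_1)Y_\mu(z_2)=F_{\alpha\mu}(x_1,x_2)\,E_\alpha^-(z_1)E_\mu^-(z_2)E_\alpha^+(z_1)E_\mu^+(z_2)\,U_\alpha U_\mu\, z_1^{\alpha(0)+b_\alpha}z_2^{\mu(0)+b_\mu}, \tag{8}$$
where $F_{\alpha\mu}=\prod_{j=0}^{m-1}(x_1-\zeta^jx_2)^{(\sigma^j\alpha,\mu)}$ is expanded in $x_2/x_1$. On the diagonal,
$$\frac{F_{\alpha\mu}(x_1,x_2)}{(z_1-z_2)^{(\alpha,\mu)}}\bigg|_{x_1=x_2=z^{1/m}}=B(\alpha,\mu)\,z^{b_{\alpha+\mu}-b_\alpha-b_\mu}. \tag{9}$$
By (4), (8) and (9), relation (R3) is equivalent to the product relation in (1).

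That product relation also implies locality. The rational functions $F_{\alpha\mu}(x_1,x_2)$ and $F_{\mu\alpha}(x_2,x_1)$ have the same linear factors with the same multiplicities. By (9), therefore,
$$F_{\alpha\mu}(x_1,x_2)/B(\alpha,\mu)=(-1)^{(\alpha,\mu)}F_{\mu\alpha}(x_2,x_1)/B(\mu,\alpha).$$
The sign cancels against $\varepsilon(\alpha,\mu)/\varepsilon(\mu,\alpha)$, and a power of $z_1-z_2$ clears all denominators.

Finally, $E_\alpha^\pm(e^{2\pi i}z)=E^\pm_{\sigma\alpha}(z)$. So the monodromy condition $\eta(\alpha)Y_{\sigma\alpha}(z)=Y_\alpha(e^{2\pi i}z)$ is equivalent to (2).

By §2 and Lemma 3, a $g$-twisted module is therefore the same as an admissible $A_g$-module with a commuting restricted action of the nonzero modes, in which $\mathfrak c(r)$ is locally nilpotent for $r>0$. Formula (7) shows that the morphisms also agree. Apply Lemma 1 to the pairs with $P\in\mathfrak c(r)$. It shows that
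$$M\longmapsto K=\{w\in M:\ \mathfrak c(r)w=0\text{ for all }r>0\}$$
is the equivalence in part 1.

For part 2, let $K_N\subset K$ be the common kernel of the $P$ of degree greater than $N$. If $K$ is simple, take the least $N\geq 0$ with $K_N\ne0$. Then $K_N$ generates $K$, and Lemma 1 gives $K=\mathbb C[Q:\deg Q>N]\otimes K_N$. For any module of this form, Lemma 1 identifies its submodules with the $A_g\otimes\mathcal W_N$-submodules of $K_N$. Minimality of $N$ is the stated condition on $S=K_N$, and the vacuum space is $K_0$. ∎

## 4. Proof of Theorem B

As a vector space, Π is the commutative domain $\mathbb C[c_i(-r),d_i(-r):r>0]\otimes\mathbb C[L]$. Filter it by degree in the variables $d_i(-r)$. The part $J$ of degree zero is the commutative vertex subalgebra generated by the $e^\alpha$.

If $u,v$ have degrees $p,q$, then $u_{(-1)}v\equiv uv$ modulo degree less than $p+q$. Indeed, in the normally ordered formula for $Y(u,z)v$, every term involving a nonnegative mode either vanishes or loses a variable $d_i(-r)$. Consequently $u_{(-1)}v=\mathbf 1$ forces $u$ to be a unit of $J$, that is, a nonzero multiple of some $e^\alpha$.

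Every automorphism therefore satisfies $ge^\alpha=\eta(\alpha)e^{\sigma\alpha}$ with $\eta\in T$ and $\sigma\in GL(L)$. Each such pair is realized by a standard automorphism, with σ acting contragrediently on $\mathfrak d$. Thus $\operatorname{Aut}\Pi=\mathcal N\rtimes(T\rtimes GL(L))$, where $\mathcal N$ is the pointwise stabilizer of $J$.

For $g\in\mathcal N$, $d\in\mathfrak d$ and $r>0$, we have $c_i(r)(gd-d)=(g-1)c_i(r)d=0$. Hence $gd-d\in J$. So $g\mapsto(g-1)|_{\mathfrak d}$ is an injective homomorphism to the additive group $\operatorname{Hom}(\mathfrak d,J)$. Its image is
$$\{\tau:\ d_{(j)}\tau(d')+\tau(d)_{(j)}d'=0\ \text{ for all }d,d'\in\mathfrak d,\ j\ge0\}. \tag{10}$$
The condition is necessary by (R1). It is sufficient by Lemma 2, with $-\tau$ giving the inverse.

Thus $\mathcal N$ is a complex vector space, on which $T\rtimes GL(L)$ acts linearly. A finite subgroup $G$ of $\operatorname{Aut}\Pi$ meets $\mathcal N$ trivially. Since $H^1(G,\mathcal N)=0$, it is conjugate to its image in $T\rtimes GL(L)$. Conjugate automorphisms have equivalent categories of twisted modules. This proves part 1.

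For Π we have $b_\alpha=0$ and $B=1$, and the $\alpha(0)$ are central in $A_g$. An admissible module splits into summands on which $\alpha(0)=(\lambda,\alpha)$, with $\lambda\in\mathfrak d^\sigma$. On such a summand, (2) gives the equations of $F_\lambda$.

If nonempty, $F_\lambda$ is a coset of the smooth group $T^\sigma$, whose Lie algebra is $\mathfrak d^\sigma$. The resulting quotient of $A_g$ is then $\mathcal O(F_\lambda)\rtimes U(\mathfrak d^\sigma)=D(F_\lambda)$. The eigenvalue condition is automatic in this case, because $e^{2\pi im(\lambda,\alpha)}=\eta(\sum_{j=0}^{m-1}\sigma^j\alpha)=1$. ∎

## 5. Π-modules as βγ-modules

From now on all modules are untwisted. We use the bosonization $\mathcal B\subset\Pi$ of [FMS]:
$$\gamma_i=e^{c_i},\qquad \beta_i=(d_i+\tfrac12c_i)(-1)e^{-c_i}.$$
The lattice vertex operator formulas give
$$(\beta_i)_{(j)}e^\alpha=\delta_{j0}(d_i,\alpha)e^{\alpha-c_i}\ \ (j\ge0),\qquad (\beta_i)_{(-1)}\gamma_i=d_i-\tfrac12c_i, \tag{11}$$
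and $(\beta_i)_{(-1)}\partial\gamma_i=c_i(-1)d_i-\frac12\partial c_i$. The two conformal vectors thus differ by a derivative. They give the same operator $L(-1)=\sum_{i,k}k\,\gamma_{i,k}\beta_{i,k-1}$ on every Π-module.

**Proposition 4.** *If $M$ is a Π-module of charge λ, then $\Omega_{\lambda,n}(M)$ is a $D(X_n^\circ)$-module. For every $D(X_n^\circ)$-module $S$, the $\mathcal B$-action on $I_{\lambda,n}(S)$ extends to a Π-action of charge λ, and*
$$\operatorname{Hom}_\Pi(I_{\lambda,n}(S),M)=\operatorname{Hom}_{D(X_n^\circ)}(S,\Omega_{\lambda,n}(M)).$$
*Every finitely generated Π-module of charge λ has this form.*

*Proof.* Put $\Gamma_\alpha(x)=U_\alpha E_\alpha^-(x)$, an invertible power series of operators. On $M$ we have
$$Y_\alpha(x)=x^{(\lambda,\alpha)}\Gamma_\alpha(x)E_\alpha^+(x),$$
where we identify λ with $\sum\lambda_id_i$. All the factors commute. The series $x^{-\lambda_i}\gamma_i(x)w$ has no pole exactly when $E_{c_i}^+(x)w=w$. Hence the space $K$ of §3 is the common kernel of the $\gamma_{i,k}$ with $k<\lambda_i$.

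These operators are locally nilpotent, since every term in them contains a positive mode of $c_i$. By Lemma 1,
$$M=\mathbb C[\beta_{i,k}:k<\lambda_i]\otimes K. \tag{12}$$
By (11), for $r\ge0$ we have on $K$
$$d_i(r)=\sum_{k\ge\lambda_i}\gamma_{i,k}\beta_{i,k+r}-\delta_{r0}\lambda_i/2. \tag{13}$$
Here normal ordering contributes $-\lambda_i$, and $c_i(0)/2$ contributes $\lambda_i/2$. This system is triangular, with invertible leading coefficient $\gamma_{i,\lambda_i}=U_{c_i}$. It follows that $\Omega_{\lambda,n}(M)=K_{n-1}$.

Identify $D(T)\otimes\mathcal W_{n-1}$ with $D(X_n^\circ)$ by
$$a_i(x)=\Gamma_{c_i}(x)\bmod x^n,\qquad d_i(r)=\sum_{0\le k<n-r}a_{i,k}\frac{\partial}{\partial a_{i,k+r}}-\delta_{r0}\lambda_i/2.$$
By (13), this agrees with the $D(X_n)$-action on $\Omega_{\lambda,n}(M)$.

Theorem A attaches to $S$ the Π-module with $K=\mathbb C[c_i(-r):r\ge n]\otimes S$, and this module has the stated universal property. On $K$, the coefficients of $\Gamma_{c_i}$ together with $U_{c_i}^{-1}$ generate all the $c_i(-r)$. Since $U_{c_i}^{-1}S=S$, the γ-modes generate $K$ from $S$. By (12), $S$ generates the whole module over $\mathcal B$, so Lemma 1 identifies that module with $I_{\lambda,n}(S)$.

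Finally, if $M$ is finitely generated, so is $K$, and its generators lie in some $K_{n-1}$. ∎

In particular $V_{\lambda,W}=I_{\lambda,1}(W)$, where $t_i\partial_{t_i}$ acts on $W$ as $d_i+\lambda_i/2$.

## 6. Intertwining operators

Put $R=\mathbb C[z^{\pm1}]$ and $\mathcal R=R[x^{\pm1},(x-z)^{-1}]$. For a vector $v$ of the vertex algebra and $f\in\mathcal R$, define an operator $v[f]$ on two spaces.

* On $M\langle z\rangle$, it is $\operatorname{Res}_xf\,Y(v,x)$, with $f$ expanded in $\mathbb C[x^{\pm1}]((z))$.
* On $M'\otimes M''\otimes R$, it is $\operatorname{Res}_yf(z+y)Y(v,y)\otimes1+1\otimes\operatorname{Res}_xf(x)Y(v,x)$, with expansions at $y=0$ and $x=0$.

Extend a linear map $\mathcal Y:M'\otimes M''\to M\langle z\rangle$ by $R$-linearity. The Jacobi identity for $v$ says exactly that $\mathcal Y$ commutes with all $v[f]$.

**Lemma 5.** *The vectors $v$ for which the Jacobi identity holds form a vertex subalgebra.*

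*Proof.* This is a standard argument in the formal calculus of [LL, Chapter 3]. Treating each $s\in\Sigma$ separately, we may assume that $\mathcal Y$ has values in $E((z))$, where $E=M[\log z]$. The Jacobi identity for $v$ means that the three series
$$Y(v,x)\mathcal Y(w',z)w'',\qquad \mathcal Y(w',z)Y(v,x)w'',\qquad \mathcal Y(Y(v,x-z)w',z)w''$$
are the expansions of one element of $E[[x,z]][x^{-1},z^{-1},(x-z)^{-1}]$. It implies weak commutativity with an exponent depending only on $v,w'$, and weak associativity with an exponent depending only on $v,w''$.

Suppose it holds for $v_1,v_2$, which are local of order $\ell$. For large $k$, put $\varpi=\prod_{j=1}^2x_j^k(x_j-z)^k$ and
$$F=\varpi\,(x_1-x_2)^\ell\,Y(v_1,x_1)Y(v_2,x_2)\mathcal Y(w',z)w''.$$
The powers of $z$ in $F$ are bounded below. Weak commutativity moves both fields to the right of $\mathcal Y$, and locality then shows that $F\in E[[x_1,x_2,z]][z^{-1}]$. Weak associativity, used twice, shows that substituting $x_j=z+y_j$ in $F$ gives
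$$\varpi\,(y_1-y_2)^\ell\,\mathcal Y(Y(v_1,y_1)Y(v_2,y_2)w',z)w''.$$
By (4), the element $\frac1{j!}\partial_{x_1}^j(F/\varpi)|_{x_1=x_2=x}$ has the three required expansions for $v=(v_1)_{(\ell-1-j)}v_2$. ∎

### 6.1. Proof of Theorem C(1)

Call $\mathcal Y$ a *Jacobi map* if it commutes with all $\beta_i[f]$ and $\gamma_i[f]$. By Lemma 5, this is equivalent to the Jacobi identity for $\mathcal B$. Put
$$p_i=(x-z)^{\lambda_i'}x^{\lambda_i''},\qquad q=(x-z)^{n'}x^{n''}.$$

**Step 1: reduction to $S'\otimes S''$.** This step is in the spirit of the regular representations of [Li2, GY]. On both source and target, the residue theorem gives
$$[\beta_i[f],\gamma_j[f']]=\delta_{ij}(\operatorname{Res}_{x=z}+\operatorname{Res}_{x=0})ff'\qquad(f,f'\in\mathcal R).$$
Let $\mathcal P\subset M\langle z\rangle$ consist of the vectors killed, for some $k$, by all $\beta_i[f]$ and $\gamma_i[f]$ with $f\in x^k(x-z)^kR[x]$. It is stable under all $\beta_i[f],\gamma_i[f]$, and it contains the image of every Jacobi map. Partial fractions give
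$$\mathcal R/x^k(x-z)^kR[x]\ \cong\ R((y))/y^kR[[y]]\ \oplus\ R((x))/x^kR[[x]]. \tag{14}$$
Hence $\mathcal P$ carries two commuting $\mathcal B$-module structures. Jacobi maps are precisely the homomorphisms $M'\otimes M''\to\mathcal P$ for these structures.

By adjunction, they correspond to $D(X_{n'}\times X_{n''})$-linear maps from $S'\otimes S''$ to
$$\mathcal Q=\{u\in M\langle z\rangle:\ \gamma_i[p_i^{-1}R[x]]\,u=0,\ \ \beta_i[p_iqR[x]]\,u=0\text{ for all }i\}.$$

**Step 2: computation of $\mathcal Q$.** By the Chinese remainder theorem, (3) is an $R$-linear isomorphism in $a$. Thus
$$(\rho,z):X_n\times\mathbb G_m\to X_{n'}\times X_{n''}\times\mathbb G_m$$
is an isomorphism. It identifies $D(X_{n'}\times X_{n''})\otimes R$ with $D(X_n)\otimes R$, and $S'\otimes S''\otimes R$ with $\mathcal E$. We construct an isomorphism $\Omega_{\lambda,n}(M)\langle z\rangle\to\mathcal Q$ of modules over this ring.

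We suppress the index $i$; for $\nu>1$, take the product of the commuting operators constructed for each $i$. Put
$$f_k=px^k\quad(k<n),\qquad f_k=pqx^{k-n}\quad(k\ge n).$$
Then $f_k\in x^{\lambda+k}\big(1+(z/x)\mathbb C[[z/x]]\big)$. So $x^{\lambda+k}\mapsto f_k$ defines a continuous automorphism $G$ of $\mathbb C[x^{\pm1}][[z]]$, whose logarithm has the form
$$(\log G)\,x^k=\sum_{j\ge1}u_{j,k}z^jx^{k-j},\qquad u_{j,k}\in\mathbb C.$$
Define
$$\widehat G=\exp\Big(-\sum_{j\ge1}z^j\sum_{k\in\mathbb Z}u_{j,k}\,\gamma_k\beta_{k-j}\Big)\in\operatorname{End}(M)[[z]].$$
The inner sum is finite on each vector: its two factors commute, and one of them kills the vector when $|k|$ is large.

The commutation relations give
$$\widehat G\beta_{\lambda+k}\widehat G^{-1}=\beta[f_k],\qquad \widehat G\gamma_{\lambda+k}\widehat G^{-1}=\gamma[f_k^*],$$
where $f_k^*\in\mathbb C[x^{\pm1}][[z]]$ is determined by $\operatorname{Res}_xf_lf_k^*=\delta_{lk}$ for all $l$. For $k<n$,
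$$f_k^*=(pq)^{-1}(qx^{-k-1})_+,$$
where $+$ denotes the polynomial part in $x$. Indeed, the product of this function with $f_l$ is a polynomial if $l\ge n$. If $l<n$, the product is $x^{l-k-1}+O(x^{l-n-1})$ at infinity.

The $f_k^*$ with $k<0$ span $p^{-1}R[x]$, and the $f_k$ with $k\ge n$ span $pqR[x]$. Therefore
$$\mathcal Q=\widehat G\big(\Omega_{\lambda,n}(M)\langle z\rangle\big).$$
Let $0\le k<n$. Expanding $px^k$ at $z$ and at $0$, and comparing with (3), shows that $\beta[f_k]$ acts on $\mathcal Q$ as $\partial/\partial a_k$. The $\gamma[f_k^*]$ act as linear forms in $a',a''$ dual to these vector fields, hence as the $a_k$. So $\widehat G$ is $D(X_n)\otimes R$-linear.

We have proved that $\mathcal Y\mapsto\Phi=\widehat G^{-1}\mathcal Y|_{\mathcal E}$ is a bijection
$$\{\text{Jacobi maps}\}\ \longrightarrow\ \operatorname{Hom}_{D(X_n)\otimes R}\big(\mathcal E,\Omega_{\lambda,n}(M)\langle z\rangle\big). \tag{15}$$

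**Step 3: the derivative property.** Put
$$\nabla\mathcal Y=\partial_z\circ\mathcal Y-\mathcal Y\circ(\partial_z+L(-1)\otimes1).$$
The operator $\partial_z$ on the target and the operator $\partial_z+L(-1)\otimes1$ on the source both have commutator $v[\partial_zf]$ with $v[f]$. So $\nabla\mathcal Y$ is again a Jacobi map. Let $\Phi^\nabla$ correspond to it under (15). The derivative property says that $\Phi^\nabla=0$.

Consider first the universal case
$$S'=D(X_{n'}),\qquad S''=D(X_{n''}),\qquad M=I_{\lambda,n}(D(X_n)).$$
Let $\Phi_0$ be the ring isomorphism of Step 2, and let $\mathcal Y_0$ be the corresponding Jacobi map. Put $H=\Phi_0^\nabla(1\otimes1)\in D(X_n)((z))$. We claim that in every case
$$\Phi^\nabla(s'\otimes s'')=(\partial_z+H)\,\Phi(s'\otimes s''). \tag{16}$$

Write $\Phi(s'\otimes s'')=\sum_j\phi_js_j$, where the $\phi_j$ are monomials $z^a(\log z)^b$. Let $\iota_s$ denote the homomorphism from the appropriate universal module that sends $1$ to $s$. Then
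$$\mathcal Y\circ(\iota_{s'}\otimes\iota_{s''})=\sum_j\phi_j\,\iota_{s_j}\circ\mathcal Y_0.$$
Indeed, the sum converges $z$-adically in each class of exponents modulo ℤ, and both sides are Jacobi maps with the same value on $1\otimes1$. Applying ∇ and evaluating on $1\otimes1$ proves (16).

Now apply (16) in the universal case to $u\in D(X_{n'}\times X_{n''})$. Since $\Phi_0^\nabla(u)=\Phi_0(u)H$, we obtain $[\partial_z+H,\Phi_0(u)]=0$.

Let $\xi=\partial_z+H_0$ be the vector field on $X_n\times\mathbb G_m$ that corresponds to $\partial_z$ under $(\rho,z)$. It also commutes with every $\Phi_0(u)$. These elements span $D(X_n)\otimes R$ over $R$, and $D(X_n)$ has center ℂ. Hence $H-H_0\in\mathbb C((z))$.

Assign degrees $\deg z=1$, $\deg\beta_{i,k}=k$ and $\deg\gamma_{i,k}=-k$, and give the generators of the universal modules degree zero. For $f$ homogeneous of degree $e$ in $(x,z)$, the operators $\beta_i[f]$ and $\gamma_i[f]$ have degrees $e$ and $e+1$ on both source and target. Also $\widehat G$ has degree zero. So $\mathcal Y_0$ and $\Phi_0$ preserve degree.

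Since $\partial_z$ and $L(-1)$ have degree $-1$, so do $H$ and $H_0$. Thus $H-H_0=\kappa/z$, for a constant κ depending only on $\lambda',\lambda'',n',n''$.

By (16), the derivative property is equivalent to $\xi\big(z^\kappa\Phi(s'\otimes s'')\big)=0$ for all $s',s''$. On $\mathcal E=S'\otimes S''\otimes R$, the field ξ differentiates only the last factor. So this condition says that $z^\kappa\Phi$ is $D(X_n\times\mathbb G_m)$-linear. The required isomorphism is
$$\mathcal Y\longmapsto z^\kappa\,\widehat G^{-1}\mathcal Y|_{\mathcal E}.\qquad ∎$$

### 6.2. Proof of Theorem C(2)

A Π-intertwining operator commutes with $c_i[1]$, so it takes values in $M^\lambda\langle z\rangle$. Conversely, suppose $M=M^\lambda$ and let $\mathcal Y$ be a $\mathcal B$-intertwining operator. By (11), the $\beta_i$ and $e^\alpha$ generate Π. By Lemma 5, it therefore suffices to show that $\mathcal Y$ commutes with all $e^\alpha[f]$.

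Let $K'\subset M'$ and $K''\subset M''$ be as in §5. Take $w\in K'\otimes K''\otimes R$ and put $u=\mathcal Y(w)$. Since $\gamma_i[p_i^{-1}R[x]]w=0$, the series $p_i^{-1}\gamma_i(x)u$ has no negative powers of $x$. Multiplying by $\Gamma_{c_i}(x)^{-1}$ shows that the same holds for $(1-z/x)^{-\lambda_i'}E_{c_i}^+(x)u$. This series therefore equals $u$.

It follows that, for all $\alpha\in L$,
$$Y_\alpha(x)u=(x-z)^{(\lambda',\alpha)}x^{(\lambda'',\alpha)}\,\Gamma_\alpha(x)u.$$
By the residue theorem and (14), $\mathcal Y$ commutes with all $e^\alpha[f]$ on $K'\otimes K''\otimes R$ if and only if the following identities of power series in $y$ and $x$ hold on that space:
$$\mathcal Y\circ(\Gamma_\alpha(y)\otimes1)=(z+y)^{(\lambda'',\alpha)}\,\Gamma_\alpha(z+y)\circ\mathcal Y,$$
$$\mathcal Y\circ(1\otimes\Gamma_\alpha(x))=(-z+x)^{(\lambda',\alpha)}\,\Gamma_\alpha(x)\circ\mathcal Y.$$
They hold for $\alpha=c_i$. The $\Gamma_\alpha$ are multiplicative in α and preserve $K'$ and $K''$, so the identities hold for all $\alpha\in L$.

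Finally, (11) gives $[\beta_i[f'],e^\alpha[f]]=(d_i,\alpha)e^{\alpha-c_i}[f'f]$ on source and target. Hence the set of vectors on which $\mathcal Y$ commutes with all $e^\alpha[f]$ is stable under all $\beta_i[f']$. By (12) and (14), this set is all of $M'\otimes M''\otimes R$. ∎

## 7. Fusion as nearby cycles

The map (3) is a form of the factorization of jet spaces [BD]. Describing the collision of two points by nearby cycles is familiar in geometric representation theory [Ga]. Here we show that nearby cycles satisfy the universal property defined by formal intertwining operators.

We use the Kashiwara–Malgrange filtration [Ka, MS] in the following form. Let $X$ be smooth and affine, let $\mathcal E$ be holonomic on $X\times\mathbb G_m$, and put $\theta=z\partial_z$. There is a unique submodule $\mathcal E^0$, finitely generated over the ring generated by $D(X)$, $z$ and θ, such that
$$\mathcal E=\bigcup_kz^{-k}\mathcal E^0,\qquad b(\theta)\mathcal E^0\subset z\mathcal E^0$$
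for some nonzero polynomial $b$ with roots in Σ. The module of *nearby cycles* $\Psi\mathcal E=\mathcal E^0/z\mathcal E^0$ is holonomic over $D(X)$. Its formation is Zariski local along $X\times\{0\}$ in $X\times\mathbb A^1$. No regularity assumption is needed.

**Lemma 6.** *For every $D(X)$-module $S$, naturally in $S$,*
$$\operatorname{Hom}_{D(X\times\mathbb G_m)}(\mathcal E,S\langle z\rangle)\cong\operatorname{Hom}_{D(X)}(\Psi\mathcal E,S).$$

*Proof.* Write $\Psi=\Psi\mathcal E$, and let $\theta_\Psi$ be the action of θ on it. The polynomial $b(\theta-j)$ kills $z^j\mathcal E^0/z^{j+1}\mathcal E^0$. So for $k\geq1$, the part of $\mathcal E^0/z^k\mathcal E^0$ with generalized θ-eigenvalues in Σ maps isomorphically onto Ψ. These splittings identify $\varprojlim\mathcal E^0/z^k\mathcal E^0$ with $\Psi[[z]]$, with θ acting as $z\partial_z+\theta_\Psi$. We obtain a $D(X\times\mathbb G_m)$-linear map
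$$\Upsilon:\ \mathcal E\longrightarrow\Psi((z))\xrightarrow{\ z^{\theta_\Psi}\ }\Psi\langle z\rangle.$$
We show that every $\Phi:\mathcal E\to S\langle z\rangle$ equals $\phi\circ\Upsilon$ for a unique $\phi:\Psi\to S$.

Fix $s\in\Sigma$. Let $\Phi_s$ be the corresponding component of Φ, and put $F=z^s(S[\log z])[[z]]$. By finite generation, $\Phi_s(\mathcal E^0)\subset z^kF$ for some $k$. For $k\ne0$, the operator $b(\theta)$ is injective on $z^kF/z^{k+1}F$. Since $b(\theta)\mathcal E^0\subset z\mathcal E^0$, we get
$$\Phi_s(\mathcal E^0)\subset z^kF\ \Longrightarrow\ \Phi_s(\mathcal E^0)\subset z^{k+1}F\qquad(k\ne0).$$
Hence $\Phi_s(\mathcal E^0)\subset F$, and $\Phi_s$ is determined by the induced map $\Psi\to F/zF=z^sS[\log z]$.

This induced map commutes with θ. It therefore factors through the generalized eigenspace $\Psi_s$, where it equals $\phi_s\circ z^{\theta_\Psi}$, with $\phi_s$ its coefficient of $z^s(\log z)^0$. Then $\phi=\bigoplus_s\phi_s$ is the unique map required. ∎

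**Proof of Theorem C(3).** A holonomic module on an affine open subset of affine space remains holonomic under direct image. External products and smooth pullbacks also preserve holonomicity. So $\mathcal E$ is holonomic in both cases. By part 1, Lemma 6 and adjunction,
$$\mathcal I_{\mathcal B}\binom M{M'\,M''}\cong\operatorname{Hom}_{D(X_n)}(\Psi\mathcal E,\Omega_{\lambda,n}(M))\cong\operatorname{Hom}_{\mathcal B}(I_{\lambda,n}(\Psi\mathcal E),M).$$
For Π, use part 2. The $a_{i,0}$ are invertible on $\Omega_{\lambda,n}(M^\lambda)$, so we may replace $\Psi\mathcal E$ by its restriction to $X_n^\circ$. Proposition 4 finishes the proof. ∎

**Proof of Corollary D.**

(1) Here $n=2$ and $\rho(a_0,a_1,z)=(t',t'')=(a_0+za_1,a_0)$. We have
$$\Omega_{0,2}(V_{0,W})=W[a_1],\qquad \xi=\partial_z-z^{-1}\sum_ia_{i,1}\,\partial/\partial a_{i,1}.$$
The kernel of ξ on $W[a_1]\langle z\rangle$ is $W[[\epsilon]]$, where $\epsilon=za_1=t'-t''$. By Theorem C(2), the intertwining operators are the $D(T\times T)$-linear maps $\Phi:W'\otimes W''\to W[[\epsilon]]$. Here $\partial_{t'}$ acts on the target as $\partial_\epsilon$, while $t''$ and $\partial_{t'}+\partial_{t''}$ act through $W$.

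Setting $\epsilon=0$ gives an $A$-linear map $\phi:W'\otimes_{\mathcal O(T)}W''\to W$. The inverse correspondence is Taylor's formula
$$\Phi(w)=\sum_{\mathbf k\in\mathbb N^\nu}\frac{\epsilon^{\mathbf k}}{\mathbf k!}\,\phi(\partial_{t'}^{\mathbf k}w).$$

(2) The map ρ is smooth and $\rho^{-1}(1,1)=\{1\}\times\mathbb G_m$. By smooth base change, $\mathcal E\cong\delta_n\otimes R$. Hence $\Psi\mathcal E=\delta_n$. For $n\ge2$, the operator $d_i(n-1)=a_{i,0}\,\partial/\partial a_{i,n-1}$ is injective on $K_{n-1}=\delta_n$. So the vacuum space $K_0$ is zero.

(3) For $\Pi_{-\lambda}\boxtimes\Pi_\lambda$, the module $\mathcal E$ is the structure sheaf on a punctured Zariski neighborhood of $X_2^\circ\times\{0\}$. The product is therefore
$$I_{0,2}(\mathcal O(X_2^\circ))=I_{0,1}(\mathcal O(T))=\Pi.$$
Also $\Pi\boxtimes\Delta_1\ne0$, because the module vertex operator of $\Delta_1$ is a nonzero intertwining operator.

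For $\Pi_\lambda\boxtimes\Delta_1$, the support of $\mathcal E$ is given by $(-z)^{\lambda_i}a_{i,0}=1$ for all $i$. If $\lambda\ne0$, its closure in $X_2^\circ\times\mathbb A^1$ does not meet $z=0$. Hence $\Pi_\lambda\boxtimes\Delta_1=0$. ∎
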